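\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\var}{\operatorname{var}}
\def\wh{\widehat}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{ques}[prop]{Question}
\newtheorem{defi}[prop]{Definition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}
\newtheorem{conj}[prop]{Conjecture}
\newtheorem{exam}[prop]{Example}
\numberwithin{equation}{section}

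\begin{document}
\baselineskip 16pt

\title[The inverse spectral eigenvalue problem]{On the inverse spectral eigenvalue problem for singular measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A spectrum $\La$ of a singular measure $\mu$ on $\R$ may remain a spectrum after multiplication by some $t\ne\pm1$. Such spectral eigenvalues have been computed for particular Cantor measures. In this paper, we determine what can happen in general: a set is the set of positive spectral eigenvalues of a singular continuous spectral measure if and only if it is a countable subset of $(0,\infty)$ that contains $1$ and is closed under inversion. We find all spectra of the measures that we construct. In particular, for every $0<s\le1$ there is a singular continuous measure of dimension $s$ with exactly one spectrum up to translations, which disproves the conjecture that there are always continuum many. For a single spectral pair, we show that almost every set of positive integers containing $1$ is the exact set of its positive complete numbers, for a suitable choice of the pair, and that the integer sets which occur do not form a Borel family.
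\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\mu$ denotes a compactly supported Borel probability measure on $\R$, and $e_\la(x)=e^{2\pi i\la x}$. When $\{e_\la:\la\in\La\}$ is an orthonormal basis of $L^2(\mu)$, one says that $(\mu,\La)$ is a {\it spectral pair}, that $\mu$ is a {\it spectral measure} and that $\La$ is a {\it spectrum}. The sets $-\La$ and $a+\La$ are then spectra too. By a theorem of He, Lai and Lau \cite{HLL13}, a spectral measure is discrete, absolutely continuous or singular continuous.

The only spectra of the Lebesgue measure on $[0,1]$ are the translates of $\Z$. The first singular continuous example, the middle-fourth Cantor measure of Jorgensen and Pedersen \cite{JP98}, is very different. It has continuum many spectra up to translations (see \cite{DHS09,DHL13}). Strichartz \cite{Str00} and {\L}aba and Wang \cite{LW02} found that a proper dilate of a spectrum of a Cantor measure can again be a spectrum, and the two Fourier series may have different convergence properties \cite{Str06,DHS14}. This leads to the following notions.

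\begin{defi}
A real number $t$ is a complete number of a spectral pair $(\mu,\La)$ if $t\La$ is a spectrum of $\mu$. It is a spectral eigenvalue of $\mu$ if it is a complete number of $(\mu,\La)$ for some spectrum $\La$. We write $\CC(\mu,\La)$ for the set of positive complete numbers and $\E(\mu)$ for the set of positive spectral eigenvalues.
\end{defi}

Nothing is lost by keeping only positive $t$. The abundance of spectra in the examples has been expected to be a consequence of singularity itself.

\begin{conj}\label{conj}
Let $\mu$ be a singular continuous spectral measure on $\R$.
\begin{enumerate}
\item[(i)] Up to translations, $\mu$ has continuum many spectra (see \cite[Section 1]{HWY26}).
\item[(ii)] The set $\CC(\mu,\La)$ is infinite for every spectrum $\La$ (see \cite[Conjecture 1.2]{CHW25} and \cite{Wang25}).
\end{enumerate}
\end{conj}

Behind this conjecture lies a more basic problem.

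\begin{ques}\label{ques}
Which sets have the form $\E(\mu)$, and which have the form $\CC(\mu,\La)$, with $\mu$ singular continuous?
\end{ques}

Earlier work deals with self-similar measures and other infinite convolutions. Fu, He and Wen \cite{FHW18} showed that the spectral eigenvalues of a singular spectral Bernoulli convolution are the quotients of odd integers. Kong, Li and Wang \cite{KLW26} showed that $\E(\mu)$ is dense in $(0,\infty)$ for every singular measure generated by a Hadamard triple; see \cite{YW26,MZ26} for further classes. Complete numbers of canonical spectra were related to multiplicative orders by Dutkay and Haussermann \cite{DH16}. Chi, He and Wu \cite{CHW25}, whose paper is our starting point, proved Conjecture \ref{conj}(ii) for the canonical spectra of $N$-Bernoulli convolutions and estimated the density of the complete numbers. This line is continued in \cite{Wang25,HWY26,CLW26}. The eigenvalues found in these works are rational.

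Our first theorem answers Question \ref{ques} for measures. We call $\mu$ a {\it Salem measure of dimension $s$} if $\supp\mu$ has Hausdorff dimension $s$ and $\wh\mu(\xi)=O(|\xi|^{-\gamma})$ for every $\gamma<s/2$. Countable sets may be finite.

\begin{theo}\label{thmE}
Let $E\subset(0,\infty)$ and $0<s\le1$. The following are equivalent:
\begin{enumerate}
\item[(i)] $E=\E(\mu)$ for some singular continuous spectral measure $\mu$.
\item[(ii)] $E$ is countable, $1\in E$, and $t^{-1}\in E$ for all $t\in E$.
\item[(iii)] $E=\E(\mu)$ for some singular continuous spectral measure $\mu$ on $[0,1]$ that is a Salem measure of dimension $s$.
\end{enumerate}
\end{theo}

So spectral eigenvalues obey no arithmetic law. They may be transcendental, and they need not form a group. We deduce the theorem from a stronger one, which lists every spectrum of the measure.

\begin{theo}\label{thmS}
Let $I$ be a nonempty countable set, let $T_\al\subset(0,\infty)$ be a nonempty finite set for each $\al\in I$, and let $0<s\le1$. Then there are a singular continuous Salem measure $\mu$ of dimension $s$ on $[0,1]$ and sets $\La_\al\subset\R$ such that the spectra of $\mu$ are exactly the sets
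\[a+t\La_\al,\qquad a\in\R,\quad \al\in I,\quad t\in T_\al.\]
Moreover, $a+r\La_\al=\La_{\al'}$ with $r>0$ holds only if $a=0$, $r=1$ and $\al=\al'$.
\end{theo}

Describing all spectra of a singular measure is a known difficulty; see \cite{DFK24}, and \cite{AFJ26} for recent work on self-similar measures. Taking every $T_\al$ equal to $\{1\}$ gives the following.

\begin{coro}\label{coroU}
For each $0<s\le1$ and each $k\in\{1,2,\ldots,\aleph_0\}$, there is a singular continuous Salem measure $\mu$ of dimension $s$ that has exactly $k$ spectra up to translations and satisfies $\E(\mu)=\{1\}$.
\end{coro}

For $k=1$ the measure is as rigid as the Lebesgue measure on an interval. Thus Conjecture \ref{conj}(i) is false, and part (ii) fails even if one is allowed to choose the spectrum. The spectrality of Salem measures, a problem raised in \cite{LL25}, is the subject of \cite{LSX26,FWZ26}, and we claim no priority for the existence of spectral Salem measures. We include the property to show that neither dimension nor Fourier decay restricts $\E(\mu)$.

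We now turn to pairs. Call $T\subset(0,\infty)$ {\it realizable} if $T=\CC(\mu,\La)$ for some spectral pair with $\mu$ singular continuous. We shall assume that
\begin{equation}\label{eqK0}
K_0:=\sup_{x\in\R}\#\big(T\cap[x,x+1)\big)<\infty,
\end{equation}
which is automatic for subsets of $\N^*=\{1,2,\ldots\}$.

\begin{theo}\label{thmC}
Suppose that $1\in T\subset(0,\infty)$, that \eqref{eqK0} holds and that
\[\liminf_{x\to\infty}\frac{\#(T\cap(0,x])}{x}=0.\]
Then $T$ is realizable.
\end{theo}

For instance, there is a pair whose positive complete numbers are $1$ and the primes. Question 1.3 of \cite{CHW25} asks whether all powers of a prime are complete. By Theorem \ref{thmC}, the prime powers that are complete can form any prescribed set.

For sets of integers we can say more. Identify $\Omega=\{T\subset\N^*:1\in T\}$ with $\{0,1\}^{\{2,3,\ldots\}}$, equipped with the product topology and the fair coin-tossing measure.

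\begin{theo}\label{thmB}
Let $\mathcal R$ be the family of realizable sets in $\Omega$. Then
\begin{enumerate}
\item[(i)] $\mathcal R$ contains a dense $G_\delta$ set of full measure;
\item[(ii)] $\mathcal R$ is not a Borel subset of $\Omega$.
\end{enumerate}
\end{theo}

Part (ii) explains why Theorem \ref{thmC} gives only a sufficient condition. No condition on $T$ whose quantifiers range over integers, such as a density or divisibility condition, is equivalent to realizability.

Our method does not use Hadamard triples or self-similarity. Suppose that finitely many exponentials are orthonormal for a smooth density $\rho$, and let $f$ be the error in approximating a given function by them. We multiply $\rho$ by $1+\kappa fH$, where $H$ is a bounded trigonometric sum with new, very large frequencies. Since $f$ is orthogonal to the old exponentials, the new exponentials are almost orthogonal to them too, and an interpolation lemma makes this exact. At the same time the new exponentials capture a part of $f$. The gain at the $n$th step is at least a constant multiple of $\|f\|^4/n$, so the error tends to zero. Finally, $\wh\rho$ is complex-valued, so a small perturbation removes all real zeros that we did not ask for. This is what gives control of all spectra.

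The measures are thus a kind of generalized Riesz product \cite{HMP86}. Rudin--Shapiro polynomials, which we use for $H$, appear in such products in \cite{OW13}. The recursion for the error resembles the analysis of greedy algorithms in \cite{DT96}. The dimension is adjusted by Kaufman's method \cite{Kau81}. Theorem \ref{thmB}(ii) was suggested by Tardivel's theorem \cite{Tar88} that the Riesz sets do not form a Borel family.

The paper proceeds as follows. Section \ref{secpre} collects the analytic tools, and Section \ref{seccon} contains the construction. In Section \ref{secspec}, we find all spectra and prove Theorems \ref{thmS} and \ref{thmE}. Section \ref{secsuf} proves Theorem \ref{thmC} and Theorem \ref{thmB}(i). In Section \ref{secint}, we give an obstruction to realizability and prove Theorem \ref{thmB}(ii).

\section{Preliminaries and some auxiliary lemmas}\label{secpre}

We write $\wh\nu(\xi)=\int e^{-2\pi i\xi x}d\nu(x)$, identify an integrable function $g$ with the measure $g\,dx$, and denote by $\mathcal Z(\wh\nu)$ the set of real zeros of $\wh\nu$. For $A,B\subset\R$ put
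\[AB=\{ab:a\in A,\ b\in B\},\qquad \pm A=A\cup(-A),\]
\[A^\circ=\{0\}\cup\pm A,\qquad \Delta(A)=(A-A)\setminus\{0\}.\]
The family $\{e_\la:\la\in\La\}$ is orthonormal in $L^2(\mu)$ exactly when $\Delta(\La)\subset\mathcal Z(\wh\mu)$. For $|\gamma|\le\frac12$ let
\[\|\nu\|_{(\gamma)}=\sup_{\xi\in\R}\,(1+|\xi|)^\gamma|\wh\nu(\xi)|.\]
This quantity increases with $\gamma$. On the compact set $\mathcal P$ of probability measures on $[0,1]$, the norm $\|\cdot\|_{(-1/2)}$ metrizes weak convergence. We often use
\begin{equation}\label{eqPeetre}
(1+|\xi|)^\gamma\le(1+|\eta|)^\gamma(1+|\xi-\eta|)^{1/2}.
\end{equation}

The first lemma is a simple form of Landau's density principle \cite{Lan67}.

\begin{lem}\label{lemsing}
Let $(\mu,\La)$ be a spectral pair. If $\La$ is infinite and $\R\setminus\La$ contains arbitrarily long intervals, then $\mu$ is singular continuous.
\end{lem}
\begin{proof}
Bessel's inequality for $\mathbf 1_{\{x\}}$ gives $\sum_{\la\in\La}\mu(\{x\})^2\le\mu(\{x\})$, so $\mu$ has no atoms. Suppose that its absolutely continuous part $w\,dx$ is not zero. Choose a bounded Borel set $A$ of positive Lebesgue measure, null for the singular part, on which $w$ is finite and bounded away from zero. Parseval's identity for $e_\xi\mathbf 1_A/w$ gives
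\[0<\int_A\frac{dx}{w}=\sum_{\la\in\La}|\wh{\mathbf 1_A}(\la-\xi)|^2,\qquad\xi\in\R.\]
The set $\La$ is uniformly discrete, because $\wh\mu\ne0$ near $0$. Integrate over a unit interval at distance at least $W$ from $\La$. The right side becomes at most $C\int_{|\eta|\ge W}|\wh{\mathbf 1_A}(\eta)|^2d\eta$, which tends to $0$ as $W\to\infty$. This is a contradiction.
\end{proof}

We next need interpolation on sets whose points may be arbitrarily close to each other. Results of this type go back to Ingham, Kahane and Beurling; see \cite{BKL02} for the use of divided differences. We prove the uniform version that we require. By dilating a bump function, fix $c_0\ge1$ and a smooth $\phi$ supported in $[-c_0/2,c_0/2]$ with
\begin{equation}\label{eqphi}
\wh\phi(0)=1,\qquad\sum_{n\ge1}\sup_{|\xi|\ge n}|\wh\phi(\xi)|\le\frac14.
\end{equation}

\begin{defi}
A set $Y\subset\R$ is $(K,R)$-sparse if each interval $[x,x+R)$ contains at most $K$ of its points. Let $J\subset[0,1]$ be a compact interval. A set, or a family of sets, is $J$-sparse if it is $(K,R)$-sparse for a single pair $K\in\N^*$, $R>0$ with $c_0(K+1)\le R|J|$.
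\end{defi}

\begin{lem}\label{leminter}
Let $J\subset[0,1]$ be a compact interval and $c_0(K+1)\le R|J|$. There is $C=C(J,K,R)$ with the following property. For every $(K,R)$-sparse set $Y$ and every Schwartz function $G$, there is a smooth function $u$ supported in $J$ such that $\wh u=G$ on $Y$ and
\[|\wh u(\xi)|\le\frac{C\|G\|_*}{(1+|\xi|)^{2}},\qquad\text{where }\ \|G\|_*=\max_{0\le k\le2K}\sup_{\eta\in\R}\,(1+|\eta|)^4|G^{(k)}(\eta)|.\]
In particular $\|u\|_\infty\le2C\|G\|_*$. If $Y=-Y$ and $G(-\xi)=\overline{G(\xi)}$, then $u$ can be taken real.
\end{lem}
\begin{proof}
Note that $R\ge1$. Fix $x\in\R$ and put $Y_x=Y\cap(x-R,x+R)$, so that $\#Y_x\le2K$. List $Y\setminus Y_x$ in increasing order and split it into $K$ sets by taking every $K$th point. Adding $x$ to each gives sets $X_1,\ldots,X_K$ in which distinct points are at distance at least $R$.

By \eqref{eqphi}, the matrix $\big(\wh\phi((y-y')/R)\big)_{y,y'\in X_k}$ is within $1/2$ of the identity as an operator on $\ell^1(X_k)$. Hence there are $a_y$ with $\sum|a_y|\le2$ such that
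\[\Phi_{x,k}(\xi)=\sum_{y\in X_k}a_y\,\wh\phi\Big(\frac{\xi-y}R\Big)\]
equals $1$ at $x$ and $0$ on $X_k\setminus\{x\}$. With $x_J$ the midpoint of $J$, put
\[\Phi_x(\xi)=e^{-2\pi ix_J(\xi-x)}\,\wh\phi\Big(\frac{\xi-x}R\Big)\prod_{k=1}^K\Phi_{x,k}(\xi).\]
Then $\Phi_x(x)=1$ and $\Phi_x=0$ on $Y\setminus Y_x$. Since $c_0(K+1)/R\le|J|$, the function $\Phi_x$ is the Fourier transform of a smooth function supported in $J$, of $L^1$ norm at most $2^K\|\phi\|_{L^1}^{K+1}$. So each derivative of $\Phi_x$ is bounded, and $|\Phi_x(\xi)|\le C_A(1+|\xi-x|)^{-A}$ for every $A$, uniformly in $x$ and $Y$. In particular $|\Phi_x|\ge1/2$ on $[x-\delta,x+\delta]$ for some $\delta=\delta(J,K,R)\in(0,1)$.

Choose a smooth $\psi$ with compact support in $(-\delta,\delta)$ such that $\sum_{x\in\delta\Z}\psi(\cdot-x)=1$. Let $G_x=G\,\psi(\cdot-x)/\Phi_x$ on $(x-\delta,x+\delta)$ and $G_x=0$ elsewhere. Its derivatives of order at most $2K$ are bounded by $C\|G\|_*(1+|x|)^{-4}$. Let $P_x$ be the Lagrange polynomial that interpolates $G_x$ on $Y_x$, with $P_x=0$ if $Y_x$ is empty. A divided difference of order $k$ is at most $\|G_x^{(k)}\|_\infty$ in modulus, so Newton's formula gives
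\[|P_x(\xi)|\le C\|G\|_*(1+|x|)^{-4}(1+|\xi-x|)^{2K}.\]
We have $P_x\Phi_x=G\,\psi(\cdot-x)$ on $Y_x$, and both sides vanish on $Y\setminus Y_x$. Also
\[|P_x(\xi)\Phi_x(\xi)|\le\frac{C\|G\|_*}{(1+|x|)^4(1+|\xi-x|)^2}\le\frac{C\|G\|_*}{(1+|x|)^2(1+|\xi|)^2}.\]
Therefore $U=\sum_{x\in\delta\Z}P_x\Phi_x$ converges uniformly and in $L^1$, equals $G$ on $Y$ and obeys the required bound. Each term is the Fourier transform of a function supported in $J$, so $U=\wh u$ with $u$ supported in $J$. The same estimates with larger exponents show that $U$ decays faster than every power, so $u$ is smooth. For the last assertion, replace $u$ by its real part.
\end{proof}

The next lemma is due to Kaufman \cite{Kau81}; we include the short proof. Here $\mathcal H^s_\infty$ is the $s$-dimensional Hausdorff content.

\begin{lem}\label{lemKauf}
Let $0<s\le1$ and $0\le\gamma<s/2$. There are smooth $1$-periodic functions $\Psi_n\ge0$ such that $\mathcal H^s_\infty([0,1]\cap\supp\Psi_n)\to0$ and $\|(\Psi_n-1)g\|_{(\gamma)}\to0$ for every $g\in C_c^\infty(\R)$.
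\end{lem}
\begin{proof}
Choose $2\gamma<2\gamma'<\sigma<s$ and a smooth $\psi\ge0$ supported in $[-1,1]$ with integral $1$. For $n\ge2$ let $r=n^{1-2/\sigma}$, and let $P_n$ be the set of primes in $(n,2n]$, so that $\#P_n\ge cn/\log n$. Define
\[\Psi_n(x)=\frac1{\#P_n}\sum_{p\in P_n}\sum_{m\in\Z}\frac1r\,\psi\Big(\frac{px-m}r\Big).\]
Its support in $[0,1]$ is covered by $O(n^2)$ intervals of length $2n^{-2/\sigma}$, which proves the first assertion. Its mean is $1$. An integer $k\ne0$ has at most $\log|k|/\log n$ divisors in $P_n$, so the $k$th Fourier coefficient satisfies
\[\Big|\frac1{\#P_n}\sum_{p\in P_n,\ p\mid k}\wh\psi\Big(\frac{rk}p\Big)\Big|\le C\,\frac{\log|k|}n\big(|k|n^{-2/\sigma}\big)^{-\gamma'}\le Cn^{2\gamma'/\sigma-1}(1+|k|)^{-\gamma}.\]
By \eqref{eqPeetre},
\[\|(\Psi_n-1)g\|_{(\gamma)}\le Cn^{2\gamma'/\sigma-1}\sup_\xi\sum_{k\in\Z}(1+|\xi-k|)^{1/2}|\wh g(\xi-k)|\to0.\qedhere\]
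\end{proof}

Finally, we recall the Rudin--Shapiro theorem \cite{Rud59}. If $M\ge1$ is a power of $2$, there are signs $\omega_0,\ldots,\omega_{M-1}\in\{-1,1\}$ with
\begin{equation}\label{eqRS}
\Big|\sum_{j=0}^{M-1}\omega_jz^j\Big|\le\sqrt{2M}\qquad\text{for }|z|=1.
\end{equation}

\section{The construction of the measures}\label{seccon}

One construction serves for all our theorems. For infinite sets of dilations it needs the following hypothesis.

\begin{defi}\label{defext}
Let $T\subset(0,\infty)$ be nonempty and satisfy \eqref{eqK0}. An extension family for $T$ is a family $\F$ of finite subsets of $(0,\infty)$ such that
\begin{enumerate}
\item[(i)] $\emptyset\in\F$, and every $\Theta\in\F$ is algebraically independent over $\Q(T)$;
\item[(ii)] for all $\Theta\in\F$, $t\in T$ and $W>0$, there are arbitrarily large $\la$ with $\Theta\cup\{\la\}\in\F$ and $\dist\big(t\la,\,T\Delta(\Theta^\circ)\big)>W$.
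\end{enumerate}
\end{defi}

We treat two cases together.

\smallskip
\noindent{\bf Case A.} We are given $I$, $T_\al$ and $s$ as in Theorem \ref{thmS}. A {\it block} is a set $B=\{\la+jL:0\le j<M\}$, where $M$ is a power of $2$. Its {\it parameters} are the positive numbers $\la$ and $L$. An exponent $\gamma$ is {\it admissible} if $0\le\gamma<s/2$.

\smallskip
\noindent{\bf Case B.} The set $I$ has one element $\al$, and $T_\al=T$ satisfies \eqref{eqK0} and has an extension family $\F$. A block is a set $B=\{\la\}$, with $M=1$ and the single parameter $\la>0$. The only admissible exponent is $\gamma=-1/2$.

\smallskip
Let $\K$ be the countable field generated by $\bigcup_\al T_\al$. A {\it stage} consists of a smooth probability density $\rho$ on $\R$ supported in $[0,1]$, and finitely many blocks, each assigned to an index $\al\in I$. Let $F_\al$ be the union of $\{0\}$ and the sets $\pm B$, over the blocks assigned to $\al$, and let
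\[Z=\bigcup_{\al\in I}T_\al\Delta(F_\al).\]
We require the following of a stage.
\begin{enumerate}
\item[(S1)] $\wh\rho=0$ on $Z$.
\item[(S2)] The parameters of the blocks are algebraically independent over $\K$. In Case B they form a member of $\F$.
\item[(S3)] In Case B, $\rho>0$ on $[\frac13,\frac23]$, and $\theta:=K_0\sum_{d\in\Delta(F_\al)}|d|^{-1}<\frac1{3c_0}$.
\end{enumerate}
The set $Z$ is symmetric, locally finite and does not contain $0$. In Case A it is finite, and we let $J$ be any nondegenerate compact interval on which $\rho>0$. In Case B we let $J=[\frac13,\frac23]$, and \eqref{eqK0} gives
\begin{equation}\label{eqcount}
\#\big((Z\cup\{0\})\cap[x,x+R)\big)\le\theta R+K_0\,\#\Delta(F_\al)+1.
\end{equation}
Taking $R$ large shows that $Z\cup\{0\}$ is $J$-sparse in both cases.

In Lemmas \ref{lemblock}--\ref{lemsupp} we fix a stage, an admissible $\gamma$ and $\ep>0$. An {\it $\ep$-extension} is a stage that keeps all the given blocks and their assignments, and whose density $\rho'$ satisfies
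\[\supp\rho'\subset\supp\rho,\qquad\|\rho'-\rho\|_{(\gamma)}<\ep.\]
We mark its data by primes. We first choose the new frequencies.

\begin{lem}\label{lemblock}
Let $\al\in I$, $t\in T_\al$ and $F=F_\al$. For all large $W$ there is a block $B=B(W)$, with $M=\#B$ bounded by a fixed power of $W$, such that the following holds. If $B$ is added and assigned to $\al$, then {\rm(S2)} and the bound on $\theta$ in {\rm(S3)} persist, and the sets $F'=F\cup\pm B$ and $Y=Z'\cup\{0\}$ satisfy:
\begin{enumerate}
\item[(a)] the family of all the sets $Y$ is $J$-sparse;
\item[(b)] $Y\cap[-W,W]\subset Z\cup\{0\}$, and $(Y-t\beta)\cap[-W,W]\subset tF$ for all $\beta\in B$;
\item[(c)] each point of $\pm tB$ is at distance at least $W$ from every other point of $tF'$, and $\min B>2\max F$;
\item[(d)] $M^{-1/2}\max_{\beta\in B}(1+t\beta)^\gamma\to0$ as $W\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
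Since $F=-F$, we have
\begin{equation}\label{eqZ}
Z'\subset Z\cup\pm T_\al\big((B+F)\cup(B+B)\cup\Delta(B)\big).
\end{equation}

Case A. Fix $m\in\N^*$ with $\gamma(m+4)<m/2$. Choose
\[L\in[W^2,2W^2],\qquad M\in[W^m,2W^m],\qquad\la\in[W^{m+4},2W^{m+4}],\]
where $M$ is a power of $2$, and $L,\la$ are algebraically independent over the countable field generated by $\K$ and the old parameters. Then (c), (d) and the first part of (b) hold for large $W$. By \eqref{eqZ}, the set $Y$ is covered by the fixed finite set $Z\cup\{0\}$ and a bounded number of arithmetic progressions with differences at least $L\min T_\al$. So there is $K$ such that, for any fixed $R$, the set $Y$ is $(K,R)$-sparse for large $W$. This gives (a).

Let $y\in Y$, $\beta\in B$ and $|y-t\beta|\le W$. Since $ML=o(\la)$, we have $y=(t+o(1))\la$. As $T_\al$ is finite, \eqref{eqZ} leaves two possibilities for large $W$. The first is $y=t(\beta'+x)$ with $\beta'\in B$ and $x\in F$. Then $y-t\beta\in tx+tL\Z$, and hence $y-t\beta=tx$. The second is $y=\frac t2(\beta'+\beta'')$ with $\beta',\beta''\in B$. Then $y-t\beta\in\frac t2L\Z$, and hence $y-t\beta=0\in tF$.

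Case B. Let $\Theta\in\F$ be the set of old parameters. Choose $\la\ge W^2$ with $\Theta\cup\{\la\}\in\F$ and $\dist(t\la,Z)>W$. Again (c), (d) and the first part of (b) are clear, since $\min T>0$. As $W\to\infty$ we have $\theta'\to\theta$, while $\#\Delta(F')$ stays bounded. So the bound in (S3) persists, and \eqref{eqcount} gives (a).

Let $y\in Y$ and $|y-t\la|\le W$. Then $y\notin Z$ and $y>0$. So either $y=t'(\la+x)$ with $x\in F$ and $t'=t+o(1)$, or $y=2t'\la$ with $2t'=t+o(1)$, where $t'\in T$. Since $T$ is locally finite, for large $W$ we get $t'=t$ or $2t'=t$, respectively. In both cases $y-t\la\in tF$.
\end{proof}

Fix $\al\in I$, $t\in T_\al$ and $k\in\N^*$, and let $\varphi(x)=x^k$. By (S1), the $e_\eta$ with $\eta\in tF_\al$ are orthonormal in $L^2(\rho)$. Define the {\it residual} and its energy by
\begin{equation}\label{eqres}
f=\varphi-\sum_{\eta\in tF_\al}\wh{\varphi\rho}(\eta)\,e_\eta,\qquad a=\int|f|^2\rho.
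\end{equation}
The function $f$ is real because $F_\al=-F_\al$. It is analytic, and it is not identically zero because $\varphi$ is unbounded on $\R$. Thus $0<a\le1$. The following lemma is the main step.

\begin{lem}\label{lemstep}
Let $b\ge1$ satisfy $|f|\le b$ on $[0,1]$. There is an $\ep$-extension with one new block $B$, assigned to $\al$ and satisfying $\min B>2\max F_\al$, whose residual $\tilde f$ and energy $a'$ satisfy
\[a'\le a-\frac{a^2}{9b^2},\qquad|\tilde f|\le b+\frac1b\quad\text{on }[0,1].\]
\end{lem}
\begin{proof}
Take $B$, $F$, $F'$ and $Y$ from Lemma \ref{lemblock}. Call a quantity {\it negligible} if it is $O(W^{-A})$ for every $A$, uniformly in the frequencies involved. A sum of $O(M)$ negligible quantities is negligible.

{\it Step 1: the new density.} Let $g=f\rho$, so that $\wh g=0$ on $tF$. Let $\chi$ be a real even smooth function, supported in $[-1,1]$ and equal to $1$ near $0$, and put $\chi_W=\chi(\cdot/W)$. The functions $(1-\chi_W)\wh\rho$ and $(1-\chi_W)\wh g$ have negligible $\|\cdot\|_*$ norms. Sparseness is invariant under translations. So by (a) and Lemma \ref{leminter} there are smooth functions $u_0$ and $u_\beta$, $\beta\in B$, supported in $J$, with $u_0$ real and
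\[\wh{u_0}=(1-\chi_W)\wh\rho\ \text{ on }Y,\qquad\wh{u_\beta}=(1-\chi_W)\wh g\ \text{ on }Y-t\beta.\]
For each of these functions $u$, both $\|u\|_\infty$ and $\sup_\xi(1+|\xi|)^2|\wh u(\xi)|$ are negligible.

If $\beta$ is the $j$th element of $B$, $0\le j<M$, put $c_\beta=c_{-\beta}=\omega_j/\sqrt M$. By \eqref{eqRS}, the real function
\[H=\sum_{\beta\in\pm B}c_\beta e_{t\beta}\]
satisfies $|H|\le2\sqrt2<3$. With $\kappa=1/(4b)$, define
\begin{equation}\label{eqnew}
\rho'=\rho-u_0+2\kappa\operatorname{Re}\sum_{\beta\in B}c_\beta\,e_{t\beta}\,(g-u_\beta)=\rho\,(1+\kappa fH)+v.
\end{equation}
Here $v$ is real and supported in $J$, and $\|v\|_\infty$ is negligible. We have $1+\kappa fH\ge1/4$ on $[0,1]$ and $\min_J\rho>0$. Hence, for large $W$, the function $\rho'$ is nonnegative, positive on $J$ and supported in $\supp\rho$.

{\it Step 2: orthogonality.} At $y\in Y$, the Fourier transform of $e_{t\beta}(g-u_\beta)$ equals $(\chi_W\wh g)(y-t\beta)$, which is $0$ by (b). Since $Y=-Y$, the same holds for the complex conjugate function. So $\wh{\rho'}=\chi_W\wh\rho$ on $Y$. By (b) and (S1), this is $1$ at $0$ and $0$ on $Z'$. Thus we have a stage.

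{\it Step 3: the size of the change.} We have $|\wh g(\xi)-\wh{u_\beta}(\xi)|\le C(1+|\xi|)^{-2}$. By \eqref{eqnew} and \eqref{eqPeetre},
\[\|\rho'-\rho\|_{(\gamma)}\le\|u_0\|_{(\gamma)}+\frac{C}{\sqrt M}\max_{\beta\in B}(1+t\beta)^\gamma\,\sup_\xi\sum_{\beta\in B}(1+|\xi-t\beta|)^{-3/2}.\]
The last sum is bounded by (c), so the right side tends to $0$ by (d).

{\it Step 4: the new residual.} For $\eta\in tF'$, \eqref{eqnew} gives
\[\wh{f\rho'}(\eta)=\wh g(\eta)+\kappa\sum_{\beta\in\pm B}c_\beta\,\wh{f^2\rho}(\eta-t\beta)+\wh{fv}(\eta).\]
By (c), this is negligible if $\eta\in tF$. If $\eta=t\beta$ with $\beta\in\pm B$, it equals $\kappa c_\beta a$ up to a negligible error. In the same way,
\[\int f^2\rho'-a=\kappa\sum_{\beta\in\pm B}c_\beta\,\wh{f^3\rho}(-t\beta)+\int f^2v\]
is negligible. Since $\varphi-f$ lies in the span of the $e_\eta$, $\eta\in tF'$, we have
\[\tilde f=f-\sum_{\eta\in tF'}\wh{f\rho'}(\eta)\,e_\eta,\qquad a'=\int f^2\rho'-\sum_{\eta\in tF'}|\wh{f\rho'}(\eta)|^2.\]
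So, up to negligible errors, $\tilde f=f-\kappa aH$ uniformly and $a'=a-2\kappa^2a^2$. As $|\kappa aH|\le3/(4b)$ and $2\kappa^2=1/(8b^2)$, the lemma follows for large $W$.
\end{proof}

\begin{lem}\label{lemapprox}
For every $\delta>0$ there is an $\ep$-extension with $a'<\delta$, obtained by one or more applications of Lemma \ref{lemstep}.
\end{lem}
\begin{proof}
Let $a_0=a$ and $b_0=\max(1,\sup_{[0,1]}|f|)$. Apply Lemma \ref{lemstep} repeatedly, with errors $\ep/2,\ep/4,\ldots$ and with bounds $b_{n+1}=b_n+1/b_n$. Then $b_n^2\le b_0^2+3n$, the energies $a_n$ decrease, and
\[\sum_{n\ge0}\frac{a_n^2}{9(b_0^2+3n)}\le\sum_{n\ge0}(a_n-a_{n+1})\le1.\]
Since the harmonic series diverges, $a_n\to0$. We stop when $n\ge1$ and $a_n<\delta$.
\end{proof}

We next remove unwanted zeros of the Fourier transform.

\begin{lem}\label{lemzero}
Let $m\in\N^*$ and $p(\xi)=\prod_{z\in Z\cap[-m,m]}(\xi-z)$. There is an $\ep$-extension without new blocks such that the entire function $\wh{\rho'}/p$ has no zero in $[-m,m]$.
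\end{lem}
\begin{proof}
By Lemma \ref{leminter} there is a real smooth $w$ supported in $J$ with $\wh w(0)=1$ and $\wh w=0$ on $Z$. Let $q$ be the monic polynomial whose zeros are the zeros of $\wh w/p$ in $[-m,m]$, with multiplicities. The zeros of $p$ and of $q$ are nonzero and symmetric about $0$, so both polynomials are real and even.

If $\wh w(z)=0$, then $\wh w(\xi)/(\xi-z)$ is the Fourier transform of $2\pi i\,e_z(x)\int_{-\infty}^xe_{-z}w$, which is again smooth and supported in $J$. Repeating this, we get $\wh w/q=\wh v$ for a real smooth $v$ supported in $J$. Now $\wh v=0$ on $Z$, and $\wh v/p$ has no zero in $[-m,m]$. So $h=(\wh\rho/p)/(\wh v/p)$ is smooth on $[-m,m]$. For real $\delta_1,\delta_2$, the function $\rho+\delta_1v+\delta_2\frac{dv}{dx}$ has a Fourier transform that vanishes on $Z$ and equals
\[\wh v(\xi)\,\big(h(\xi)+\delta_1+2\pi i\delta_2\xi\big)\qquad\text{on }[-m,m].\]
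If the second factor vanishes at some $\xi\in[-m,m]$, then $(\delta_1,\delta_2)$ lies on the line $\delta_1=-\operatorname{Re}h(0)$ or on the curve
\[\Big\{\Big(-\operatorname{Re}h(\xi),\,-\frac{\operatorname{Im}h(\xi)}{2\pi\xi}\Big):0<|\xi|\le m\Big\}.\]
Both have planar measure zero. Choose $(\delta_1,\delta_2)$ outside them and close to $0$, so that the function is positive on $J$. Dividing it by its integral gives $\rho'$.
\end{proof}

\begin{lem}\label{lemsupp}
In Case A, for every $\delta>0$ there is an $\ep$-extension without new blocks such that $\mathcal H^s_\infty(\supp\rho')<\delta$.
\end{lem}
\begin{proof}
The set $Y=Z\cup\{0\}$ is finite. Let $\mathcal V$ be the real vector space of functions $G:Y\to\C$ with $G(-y)=\overline{G(y)}$. By Lemma \ref{leminter}, there is a finite-dimensional space $\mathcal U$ of real smooth functions supported in $J$ such that $u\mapsto\wh u|_Y$ is an isomorphism of $\mathcal U$ onto $\mathcal V$. With $\Psi_n$ from Lemma \ref{lemKauf}, the maps $u\mapsto\wh{\Psi_nu}|_Y$ converge to this isomorphism, and $(\wh\rho-\wh{\Psi_n\rho})|_Y\to0$. So for large $n$ there are $u_n\in\mathcal U$, tending to $0$, such that $\rho'=\Psi_n(\rho+u_n)$ satisfies $\wh{\rho'}=\wh\rho$ on $Y$. For large $n$ we have $\rho+u_n\ge0$, and Lemma \ref{lemKauf} gives the remaining properties.
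\end{proof}

We now pass to the limit.

\begin{theo}\label{thmlimit}
In both cases there are a measure $\mu\in\mathcal P$ and blocks $B_1,B_2,\ldots$, with parameters algebraically independent over $\K$ and with infinitely many blocks assigned to each $\al\in I$, such that the following holds. If $\La_\al$ is the union of the sets $B_n^\circ$ over the blocks assigned to $\al$, then
\begin{enumerate}
\item[(i)] $t\La_\al$ is a spectrum of $\mu$ for all $\al\in I$ and $t\in T_\al$;
\item[(ii)] $\mathcal Z(\wh\mu)=\bigcup_{\al\in I}T_\al\Delta(\La_\al)$;
\item[(iii)] each $\La_\al$ has arbitrarily long gaps, and $\mu$ is singular continuous;
\item[(iv)] in Case A, $\mu$ is a Salem measure of dimension $s$.
\end{enumerate}
\end{theo}
\begin{proof}
Arrange the following countably many tasks in a sequence:
\begin{enumerate}
\item[(1)] for $\al\in I$, $t\in T_\al$ and $k,m\in\N^*$, apply Lemma \ref{lemapprox} with $\delta=1/m$;
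\item[(2)] for $m\in\N^*$, apply Lemma \ref{lemzero};
\item[(3)] in Case A, for $m\in\N^*$, apply Lemma \ref{lemsupp} with $\delta=1/m$.
\end{enumerate}
Let $\gamma_n$ be admissible exponents, increasing to $s/2$ in Case A. Start with no blocks, with a density $\rho_0$ positive on $[\frac13,\frac23]$, and with $\ep_0=1$. At step $n$, perform the $n$th task to get a stage with density $\rho_n$ and set $Z_n$, where
\[\|\rho_n-\rho_{n-1}\|_{(\gamma_n)}<2^{-n}\ep_{n-1}.\]
Then choose $0<\ep_n\le\ep_{n-1}$ so that every $\nu\in\mathcal P$ with $\wh\nu=0$ on $Z_n$ and $\|\nu-\rho_n\|_{(-1/2)}\le\ep_n$ has the following property. For a task of type (1), $\int f^2d\nu<1/m$, where $f$ is the residual \eqref{eqres} of the new stage. For a task of type (2), $\wh\nu/p$ has no zero in $[-m,m]$. The first can be arranged because $f$ is continuous. For the second, note that weak convergence in $\mathcal P$ implies uniform convergence of the Fourier transforms on the complex circle $|\xi|=m+1$. By the maximum principle, their entire quotients by $p$ converge uniformly inside it.

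The $\rho_n$ converge weakly to some $\mu\in\mathcal P$, and for every $n\ge1$,
\[\|\mu-\rho_n\|_{(\gamma_n)}\le\ep_n,\qquad\wh\mu=0\ \text{ on }Z_n,\qquad\supp\mu\subset\supp\rho_n.\]
So $\mu$ has all the properties just required of $\nu$. The tasks of type (2) give $\mathcal Z(\wh\mu)=\bigcup_nZ_n$, which is (ii). In particular $\{e_\eta:\eta\in t\La_\al\}$ is orthonormal for $t\in T_\al$. Its closed span contains $e_0=1$ and, by the tasks of type (1), every $x^k$. This proves (i).

The tasks of type (1) assign infinitely many blocks to each $\al$, and each new block satisfies $\min B>2\max F_\al$. With Lemma \ref{lemsing} this proves (iii). In Case A the tasks of type (3) give $\mathcal H^s_\infty(\supp\mu)=0$, so $\dim_H\supp\mu\le s$. Also $\|\mu\|_{(\gamma_n)}<\infty$ for all $n$. Hence $\mu$ has finite $\sigma$-energy for all $0<\sigma<s$, and $\dim_H\supp\mu\ge s$. This proves (iv).
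\end{proof}

\section{Conjecture \ref{conj} and the spectral eigenvalues of a measure}\label{secspec}

Let $\mu$, $B_n$ and $\La_\al$ be as in Theorem \ref{thmlimit}, and write $\mathcal Z=\mathcal Z(\wh\mu)$. Let $\al(n)$ be the index assigned to $B_n$, let $\la_n=\min B_n$, and let $V_n\subset\R$ be the $\K$-linear span of the parameters of $B_n$. The sum $V=\bigoplus_nV_n$ is direct. For $x\in V$, let $\ind(x)$ be the set of $n$ for which the $V_n$-component of $x$ is not zero.

\begin{lem}\label{lemind}
We have $\mathcal Z\subset V$, and $\#\ind(z)\le2$ for $z\in\mathcal Z$. Suppose that $n\ne m$, $x\in V_n\setminus\{0\}$, $y\in V_m\setminus\{0\}$ and $x-y\in\mathcal Z$. Then $\al(n)=\al(m)=:\al$, and there is $t\in T_\al$ with $x\in\pm tB_n$ and $y\in\pm tB_m$. The pair $(\al,t)$ is determined by $x$ alone, and also by $y$ alone.
\end{lem}
\begin{proof}
By Theorem \ref{thmlimit}(ii), each $z\in\mathcal Z$ equals $t\beta-t\beta'$ with $t\in T_\al$ and $\beta,\beta'\in\La_\al$ for some $\al$. Each of $t\beta$ and $t\beta'$ lies in a single $V_l$. Comparing components gives all assertions but the last. For the last, $t$ is the modulus of the coefficient of $\la_n$ in $x$, and also of the coefficient of $\la_m$ in $y$.
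\end{proof}

\begin{lem}\label{lemscale}
Let $r>0$ and $\al,\al'\in I$. In both Case A and Case B:
\begin{enumerate}
\item[(i)] $r\La_\al$ is a spectrum of $\mu$ if and only if $r\in T_\al$;
\item[(ii)] if $a+r\La_\al=\La_{\al'}$, then $\al=\al'$, $r=1$ and $a=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Take $n\ne m$ with $\al(n)=\al(m)=\al$. We first observe that if $x=r\la_n$ and $y=r\la_m$ both lie in $V$, then $r\in\K$. Indeed, $x$ and $y$ are linear forms in the parameters. By algebraic independence, $x\la_m=y\la_n$ is an identity of polynomials over $\K$. So the variable $\la_n$ divides the linear form $x$, and $r=x/\la_n\in\K$.

If $r\La_\al$ is a spectrum, then $r\la_n$, $r\la_m$ and $r\la_n-r\la_m$ lie in $\mathcal Z$. So $r\in\K$, and Lemma \ref{lemind} gives $r\in T_\al$. The converse is Theorem \ref{thmlimit}(i).

In (ii), the same three numbers lie in $\Delta(\La_{\al'})\subset V$, so again $r\in\K$. Comparing the components of $r\la_n-r\la_m\in\Delta(\La_{\al'})$ gives $\al'=\al$ and $r=1$. A nonempty set with arbitrarily long gaps has no nonzero period, so $a=0$.
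\end{proof}

\noindent{\bf Proof of Theorem \ref{thmS}.} We use Case A. By Theorem \ref{thmlimit} and Lemma \ref{lemscale}, it remains to show that every spectrum $\Gamma$ of $\mu$ has the stated form. We may assume that $0\in\Gamma$, so that $\Gamma\subset\mathcal Z\cup\{0\}$. The set $\Gamma$ is infinite because $\mu$ has no atoms. Since $T_{\al(n)}$ and $B_n$ are finite, the $V_n$-components of elements of $\Gamma$ take only finitely many values for each $n$.

We claim that there are $a\in V$ and $y_1,y_2,\ldots\in\Gamma-a$ for which the sets $\ind(y_k)$ are nonempty and pairwise disjoint. If each $n$ belongs to $\ind(x)$ for only finitely many $x\in\Gamma$, take $a=0$ and choose the $y_k$ one after another. Otherwise, for some $n$, infinitely many $x\in\Gamma$ have the same nonzero $V_n$-component $a$. For these $x$ the set $\ind(x-a)$ has at most one element, and each index occurs for only finitely many of them. The claim follows.

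For $k\ne l$ we have $y_k-y_l\in\mathcal Z$, and $\ind(y_k-y_l)$ is the disjoint union of $\ind(y_k)$ and $\ind(y_l)$. By Lemma \ref{lemind}, each $y_k$ has exactly one index, and all the $y_k$ determine the same pair $(\al,t)$, with $t\in T_\al$.

Now let $x\in\Gamma-a$ be nonzero, and choose $k$ with $\ind(y_k)\cap\ind(x)=\emptyset$. Since $x-y_k\in\mathcal Z$, Lemma \ref{lemind} shows that $x$ has exactly one index and that $x\in t\La_\al$. As $0\in\La_\al$, we obtain $\Gamma\subset a+t\La_\al$. Both sets are spectra, so they are equal. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmE}.} (i)$\Longrightarrow$(ii). Clearly $1\in\E(\mu)$. If $t\in\CC(\mu,\La)$, then $t^{-1}\in\CC(\mu,t\La)$. Moreover, for $d\in\Delta(\La)$ both $d$ and $td$ are zeros of the entire function $\wh\mu$. So $t$ lies in the countable set of quotients of such zeros.

(ii)$\Longrightarrow$(iii). Apply Theorem \ref{thmS} with $I=E$ and $T_\al=\{1,\al\}$. By Lemma \ref{lemscale}(i), $\CC(\mu,a+t\La_\al)=t^{-1}T_\al$ for $t\in T_\al$. There are no other spectra, so
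\[\E(\mu)=\bigcup_{\al\in E}\{1,\al,\al^{-1}\}=E.\]

(iii)$\Longrightarrow$(i) is immediate. \qed

\medskip
\noindent{\bf Remark.} Corollary \ref{coroU} and the middle-fourth Cantor measure exhaust the possible numbers of spectra. Indeed, an orthogonal set $\La$ is a spectrum if and only if $\sum_{\la\in\La}|\wh\mu(\xi-\la)|^2\ge1$ for all $\xi\in\Q$. So the spectra containing $0$ form a $G_\delta$ family of subsets of the countable set $\mathcal Z(\wh\mu)\cup\{0\}$. Such a family is countable or has the cardinality of the continuum, and each translation class meets it in a countable set.

\section{Sufficient conditions for a set of complete numbers}\label{secsuf}

Case B of Theorem \ref{thmlimit} and Lemma \ref{lemscale}(i) give the following criterion at once.

\begin{theo}\label{thmext}
Suppose that $1\in T\subset(0,\infty)$, that \eqref{eqK0} holds and that $T$ has an extension family. Then $T$ is realizable.
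\end{theo}

\noindent{\bf Proof of Theorem \ref{thmC}.} Let $\F$ consist of all finite subsets of $(0,\infty)$ that are algebraically independent over $\Q(T)$. Let $\Theta\in\F$, $t\in T$, $W>0$ and $D=\Delta(\Theta^\circ)$. If $D$ is not empty, let $d$ be its least positive element. Then
\[\#\big(TD\cap(0,dx]\big)\le\#D\cdot\#\big(T\cap(0,x]\big).\]
So in all cases $(0,\infty)\setminus TD$ contains arbitrarily long intervals. Hence there are intervals of arbitrarily large $\la$ on which $\dist(t\la,TD)>W$. All but countably many of these $\la$ satisfy $\Theta\cup\{\la\}\in\F$. Thus $\F$ is an extension family, and Theorem \ref{thmext} applies. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}(i).} Fix a countable unbounded set $\Theta_0\subset(0,\infty)$ that is algebraically independent over $\Q$, and let $\F$ be the family of its finite subsets. Fix $\Theta\in\F$ and $t,W\in\N^*$. For $\la\in\Theta_0$ put
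\[N(\la)=\{k\in\N^*:|kd-t\la|\le W\text{ for some }d\in\Delta(\Theta^\circ)\}.\]
These sets have bounded cardinality, and they leave every finite set as $\la\to\infty$. Choose a sequence of $\la\in\Theta_0$ tending to infinity for which they are pairwise disjoint and do not contain $1$. The sets $T\in\Omega$ that are disjoint from infinitely many of them form a dense $G_\delta$ set. It has full measure by the second Borel--Cantelli lemma.

Intersect these sets over the countably many triples $(\Theta,t,W)$. The intersection is a dense $G_\delta$ set of full measure, and $\F$ is an extension family for each of its members. Theorem \ref{thmext} completes the proof. \qed

\section{The integer case}\label{secint}

We begin with a necessary condition, which says that the integers that are not complete cannot be too thinly placed.

\begin{prop}\label{propobs}
Let $(\mu,\La)$ be a spectral pair with $\mu$ singular. Suppose that $T\subset\N^*\cap\CC(\mu,\La)$, and put $S=\N^*\setminus T$. Then for all positive $d,d'\in\Delta(\La)$ there are infinitely many pairs $(k,k')\in S^2$ with $|dk-d'k'|<1$.
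\end{prop}
\begin{proof}
Suppose not. Then there are also only finitely many such pairs in $S^\circ\times S^\circ$. Let $\mu_\ep$ be the convolution of $\mu$ with a smooth probability density supported in $[-\ep,\ep]$, where $\ep<1$. Since $\wh\mu=0$ on $\pm dT$, Poisson summation gives
\[0\le\mu_\ep(x)\le\sum_{j\in\Z}\mu_\ep\Big(x+\frac jd\Big)=d\sum_{k\in S^\circ}\wh{\mu_\ep}(dk)\,e_{dk}(x).\]
The same holds with $d'$ in place of $d$. Take a Schwartz function $w\ge0$ with $w\ge1$ on $\supp\mu+[-1,1]$ and $\supp\wh w\subset(-1,1)$. Multiplying the two inequalities and integrating against $w$, we get
\[\int\mu_\ep^2\le dd'\sum_{k,k'\in S^\circ}|\wh w(d'k'-dk)|.\]
The right side is finite and independent of $\ep$. So $\mu$ has a density in $L^2(\R)$, a contradiction.
\end{proof}

\begin{exam}
Let $S=\N^*\cap\bigcup_{n\ge2}[n!,n!+n]$. The quotients $k'/k$ of large elements of $S$ accumulate only at $0$, $1$ and $\infty$. By Proposition \ref{propobs} with $d\ne d'$, the set $\N^*\setminus S$ is not contained in any realizable set, although it has arbitrarily long gaps.
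\end{exam}

Let $\Sigma$ be the set of nonempty finite sequences of positive integers. A {\it tree} is a subset of $\Sigma$ that is closed under taking nonempty initial segments. A {\it chain} is a subset of $\Sigma$ in which, of any two members, one is an initial segment of the other. A tree is {\it ill-founded} if it contains an infinite chain. The trees form a closed subset of $\{0,1\}^\Sigma$. We use the classical theorem that the set of ill-founded trees is complete analytic, and in particular not Borel \cite[Theorem 27.1]{Kec95}.

\medskip
\noindent{\bf Proof of Theorem \ref{thmB}(ii).} It suffices to find a continuous map $\tau\mapsto T(\tau)$ from trees to $\Omega$ such that $T(\tau)$ is realizable exactly when $\tau$ is ill-founded.

{\it Step 1: the map.} Fix a map $(\pi_1,\pi_2):\N^*\to\N^*\times\N^*$ that takes every value infinitely often. Let $\pi_1$ act on sequences term by term, and put $\tilde\tau=\{\sigma\in\Sigma:\pi_1(\sigma)\in\tau\}$. This is a tree, and it is ill-founded if and only if $\tau$ is.

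Enumerate $\Sigma$ as $\sigma_1,\sigma_2,\ldots$, with each sequence listed after its proper initial segments. Let $t_n$ be the value of $\pi_2$ at the last term of $\sigma_n$. We choose numbers $1<\la_1<\la_2<\cdots$, algebraically independent over $\Q$, and put
\begin{align*}
\Theta_n&=\{\la_m:\sigma_m\text{ is a proper initial segment of }\sigma_n\},\\
D_n&=\Delta(\Theta_n^\circ)\cap(0,\infty),\\
S_n&=\{k\in\N^*:|k\delta-t_n\la_n|\le n\text{ for some }\delta\in D_n\}.
\end{align*}
The set $D_n$ depends only on $\la_1,\ldots,\la_{n-1}$. So we can choose the $\la_n$ successively in such a way that, for $n\ge2$,
\begin{equation}\label{eqgrow}
\la_n>n\la_{n-1},\qquad k>nk'\quad\text{for all }k\in S_n,\ k'\in\{1\}\cup\bigcup_{m<n}S_m.
\end{equation}
Since $S_1$ is empty, the $S_n$ are finite, pairwise disjoint and do not contain $1$. Therefore
\[T(\tau)=\N^*\setminus\bigcup_{n:\ \sigma_n\in\tilde\tau}S_n\]
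defines a continuous map into $\Omega$.

{\it Step 2: ill-founded trees give realizable sets.} Suppose that all nonempty finite initial segments of an infinite sequence $\mathbf b$ lie in $\tau$. Call $n$ {\it good} if $\pi_1(\sigma_n)$ is an initial segment of $\mathbf b$. Let $\F$ consist of $\emptyset$ and the sets $\Theta_n\cup\{\la_n\}$ with $n$ good. Given $\Theta\in\F$ and $t\in T(\tau)$, there are infinitely many good $n$ with $\Theta_n=\Theta$ and $t_n=t$. For these $n$ we have $\Theta\cup\{\la_n\}\in\F$ and $S_n\cap T(\tau)=\emptyset$, so
\[\dist\big(t\la_n,\,T(\tau)\Delta(\Theta^\circ)\big)\ge n.\]
Thus $\F$ is an extension family, and $T(\tau)$ is realizable by Theorem \ref{thmext}.

{\it Step 3: the quotients of differences in a realizing spectrum.} Conversely, suppose that $T(\tau)=\CC(\mu,\La)$ with $\mu$ singular continuous. Let
\[Q=\{\tfrac12,1,2\}\cup\{\delta/\delta':\ \delta,\delta'\in D_n\text{ for some }n\text{ with }\sigma_n\in\tilde\tau\}.\]
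Each element of $D_n$ has the form $\la_m$, $2\la_m$, $\la_m+\la_l$ or $\la_m-\la_l$, with $l<m$. For each $m$, only finitely many of the quotients $\delta/\delta'$ are formed from $\la_1,\ldots,\la_m$. By \eqref{eqgrow}, quotients whose largest index tends to infinity can accumulate only at $0$, $\frac12$, $1$, $2$ and $\infty$. So $Q$ is closed in $(0,\infty)$.

Let $d,d'\in\Delta(\La)$ be positive. By Proposition \ref{propobs}, $d/d'$ is a limit of quotients $k'/k$ with $k,k'\in\N^*\setminus T(\tau)$ tending to infinity. By \eqref{eqgrow}, $k$ and $k'$ eventually lie in the same $S_n$, where $\sigma_n\in\tilde\tau$ and $n\to\infty$. Since $n/\la_n\to0$, we then have $k'/k=(1+o(1))\,\delta/\delta'$ with $\delta,\delta'\in D_n$. Hence
\begin{equation}\label{eqQ}
d/d'\in Q\qquad\text{for all positive }d,d'\in\Delta(\La).
\end{equation}

{\it Step 4: an infinite chain.} Regard $r\in\Q(\la_1,\la_2,\ldots)$ as a rational function of the $\la_m$, and let $\var(r)$ be the set of $m$ such that $r$ depends on $\la_m$. For $r\in Q$, the set $\{\sigma_m:m\in\var(r)\}$ is a chain in $\tilde\tau$. A nonconstant quotient of two linear forms depends on every variable that occurs in them, and the only constants in $Q$ are $\frac12$, $1$ and $2$. So for each $m$, only finitely many $r\in Q$ have $\var(r)\subset\{1,\ldots,m\}$.

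Fix a positive $d_0\in\Delta(\La)$. Since $\La$ is infinite, \eqref{eqQ} lets us choose positive $d_1,d_2,\ldots\in\Delta(\La)$ such that $r_j=d_j/d_0$ is nonconstant and $m_j=\max\var(r_j)$ is strictly increasing. Let $j<l$. By \eqref{eqQ}, both $r_l$ and $r_l/r_j$ belong to $Q$, and both have $m_l$ as their largest variable. So both depend only on those $\la_m$ for which $\sigma_m$ is an initial segment of $\sigma_{m_l}$. The same is then true of their quotient $r_j$. In particular $\sigma_{m_j}$ is an initial segment of $\sigma_{m_l}$. Thus $\{\sigma_{m_j}:j\ge1\}$ is an infinite chain in $\tilde\tau$, and $\tau$ is ill-founded. \qed

\end{document}
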